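# Monotone Arc Diagrams with n/3 Biarcs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every planar graph on $n\ge4$ vertices has a monotone topological 2-page book embedding in which at most $\lfloor (n-4)/3\rfloor$ edges cross the spine, each of them once. Some planar graphs need $\lfloor (n-8)/3\rfloor$ such edges even without monotonicity, so the bound is optimal up to an additive two. The previous upper bounds were $(4n-10)/5$ for monotone drawings and $(n-3)/2$ for general ones. The proof averages over six book embeddings of quadrangulations that come from a 4-coloring.

## 1 Introduction

In an *arc diagram* the vertices of a graph lie on a horizontal line, the *spine*, and each edge is a chain of halfcircles centered on this line. All our diagrams are *plane*: no two edges cross. An edge made of one halfcircle is a *proper arc*. An edge made of two halfcircles on opposite sides of the spine is a *biarc*. A biarc is *monotone* if it crosses the spine between its endpoints. It is then *down-up* or *up-down*, according to the side of its left half. A diagram is *monotone* if every edge is a proper arc or a monotone biarc.

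Proper arcs suffice exactly for the subgraphs of Hamiltonian planar graphs [1], and every planar graph has a monotone diagram [5]. So the question is how many biarcs are needed. Cardinal, Hoffmann, Kusters, Tóth, and Wettstein [3] proved upper bounds of $\lfloor (n-3)/2\rfloor$ for general diagrams and $n-4$ for monotone ones. For every $n\equiv2\pmod 3$ with $n\ge8$, they also gave a triangulation that needs $(n-8)/3$ biarcs, monotone or not.

Chaplick, Förster, Hoffmann, and Kaufmann [4] lowered the monotone bound to $\lfloor 4n/5\rfloor-2$, and to $\lfloor 3(n-3)/4\rfloor$ for planar 3-trees. They matched the lower bound for Kleetopes and asked to close the gap in both settings. We close it up to an additive constant.

**Theorem 1.** *Every planar graph on $n\ge4$ vertices admits a monotone plane arc diagram with at most $\lfloor (n-4)/3\rfloor$ biarcs.*

Together with the lower bound, this shows that monotonicity is almost free in the worst case.

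**Corollary 2.** *For $n\ge8$, the number of biarcs needed for planar graphs on $n$ vertices is, in the worst case, between $\lfloor (n-8)/3\rfloor$ and $\lfloor (n-4)/3\rfloor$. This holds for general and for monotone diagrams.*

The diagrams in [4] use down-up biarcs only, whereas ours may use both kinds.

**Related work.** De Fraysseix, Ossona de Mendez, and Pach [9] showed that plane quadrangulations have 2-page book embeddings. Felsner, Huemer, Kappes, and Orden [8] and Felsner, Fusy, Noy, and Orden [7] obtained such an embedding from every 2-orientation. Its spine is the *equatorial line* of [7], and Lemma 3 below is this construction with diagonals added. Tait colorings were used to select edges to flip or subdivide by Bose et al. [2] and by Cardinal et al. [3]. Our labelings are a variant of Fusy's encoding [10] of the regular edge labelings of Kant and He [11]. We use the Four Color Theorem [12].

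**Outline.** Section 2 reduces Theorem 1 to a statement about triangulations without separating triangles. Section 3 gives a construction that proves this statement up to a mismatch at three vertices, and Section 4 removes the mismatch. Two lemmas are proved in the appendix.

## 2 Overview of our Construction

We may assume that $G$ is a plane triangulation. Color its vertices properly with the elements of $\mathbb Z_2^2$. Give each edge the sum of the colors of its ends, and call the three nonzero elements $1,2,3$. Then every triangle has one edge of each color, and every 4-cycle misses some color.

Fix a color $i$. The *base* of a triangle is its edge of color $i$, and the opposite vertex is its *apex*. We write $i$-base and $i$-apex when the color is not clear. Each vertex of a triangle is its apex in exactly one color. Deleting the edges of color $i$ leaves a quadrangulation $Q_i$. Call the vertices colored $0$ or $i$ *black* and the others *white*. This is the bipartition of $Q_i$.

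Fix also a *sense* $\sigma\in\{+,-\}$. Traverse an edge of $Q_i$ from black to white. It is *special* for the face on its left if $\sigma=+$, and for the face on its right otherwise. Every triangular face has exactly one special edge. This edge joins the apex to an end of the base, the *pivot*. The two faces on a base have different pivots, and changing the sense exchanges them. Given an orientation, a face is *good* if its special edge points from the pivot to the apex.

**Lemma 3.** *Let $Q$ be a plane quadrangulation, add a base as a diagonal of every bounded face, and fix a sense. Orient the inner edges of $Q$ so that inner vertices have outdegree 2 and outer vertices have outdegree 0. Two opposite outer edges are special for bounded faces. Orient both away from one of the other two outer edges. Then the graph has a monotone diagram in which every biarc is a base with no good face.*

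The proof is in Appendix A. It remains to find orientations with many good faces.

Let $\Delta$ be the outer triangle or a separating triangle of $G$. Its *block* consists of $\Delta$ and its interior, with the interiors of all other triangles inside $\Delta$ deleted. A block is $K_4$ or a 4-connected triangulation. Each inner vertex and each inner edge of $G$ is inner in exactly one block. An inner face of a block is *empty* if it is a face of $G$.

An *$i$-orientation* $o$ of a block gives each inner edge $uv$ that is not of color $i$ two nonnegative weights, $o(u\to v)$ and $o(v\to u)$, with sum 1. The outgoing weights must sum to 2 at inner vertices and to 0 at outer vertices.

Suppose that we have an $i$-orientation $o_{i,\sigma}$ for each color and sense. For a face $f$, let $o_{i,\sigma}(f)$ be the weight of its special edge from pivot to apex, or 0 if this edge is outer. The *saving* of an inner edge $e$ of color $i$ is
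$$\operatorname{sav}(e)=\sum_{\sigma}\max\{o_{i,\sigma}(f): f\text{ is an empty face at }e\},\qquad \max\emptyset=0 .$$

**Lemma 4.** *Every block has orientations $o_{i,\sigma}$ whose total saving is at least twice the number of its empty faces.*

*Proof of Theorem 1 assuming Lemma 4.* Choose $(i,\sigma)$ uniformly at random. Add to $Q_i$ an outer vertex $d$ adjacent to both ends of the outer edge of color $i$, so that this edge becomes the base of a bounded face.

The orientations of the blocks combine to a fractional assignment of the inner edges of this quadrangulation to their endpoints, with prescribed totals at the vertices. The polytope of such assignments is integral, as it is a bipartite $b$-matching polytope. So there is a random orientation as in Lemma 3 whose marginals are the given weights. Orient the special outer edges so that the face at $d$ is good, apply Lemma 3, and delete $d$.

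No outer edge of $G$ is a biarc. An inner edge $e$ is a biarc with probability at most $(2-\operatorname{sav}(e))/6$. A block with $k$ inner vertices and $t$ nonempty inner faces has $3k$ inner edges and $2k+1-t$ empty faces. Its expected number of biarcs is therefore at most
$$\frac{6k-2(2k+1-t)}{6}=\frac{k+t-1}{3}.$$
Over all blocks, $k$ sums to $n-3$, and $t$ sums to the number of blocks minus one. So the expected total is at most $(n-4)/3$. ∎

Lemma 4 is immediate for $K_4$. Both remaining edges at the inner vertex point outwards, so the saving of an inner edge is at least the number of its empty faces. Each inner face has two inner edges.

## 3 Default orientation

From now on the block is 4-connected. Name its outer vertices $a,b,c$ so that $bc,ca,ab$ have colors $1,2,3$. The *side face* on the outer edge of color $i$ has an inner vertex $p_i$. Any other inner face is a *fan face* if it has an outer vertex, and a *core face* otherwise. The inner neighbors of an outer vertex form an induced path, its *link*. Two links share only one of the vertices $p_i$.

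A *labeling of type $i$* labels every core face by one of its vertices, so that each inner vertex $v$ is used $\deg(v)-4$ times, except that $p_i$ is used $\deg(p_i)-3$ times. Fan faces are labeled by their outer vertex. An edge $uv$ is *flat* if it lies on two core faces, labeled $u$ and $v$. To *flip* it is to exchange these two labels, which preserves the type.

Given a labeling of type $i$ and a sense, we construct $o_{i,\sigma}$ in three steps.

**Normalize.** Flip every flat base whose faces are labeled by their pivots.

**Orient halves.** Each inner edge of $Q_i$ has two *halves* of weight $1/2$, one for each incident face. A side face directs its halves to the outer vertices. Any other face directs a half to its label if the label is an end of the edge, and to its apex otherwise. So a labeled face gives one outgoing half to each vertex other than its label. By the prescribed counts, every inner vertex gets four outgoing halves. Hence the halves form an $i$-orientation.

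**Rotate.** Call a directed edge *forced* if it has weight 1 in every $i$-orientation. Let $e=uv$ be a base with faces $f=uvp$ and $f'=uvq$, whose pivots are $u$ and $v$, respectively. Call $e$ *active* if

- $f$ and $f'$ are empty core faces,
- $f$ is not labeled $v$ and $f'$ is not labeled $u$, and
- neither $u\to p$ nor $v\to q$ is forced.

For each active base we add an amount $\tau_e\in[0,1/2]$ to the weights along the cycle $u\to p\to v\to q\to u$ and subtract it from the reverse weights. This preserves all outdegrees. On the nonspecial edges it reverses part of the halves $v\to p$ and $u\to q$, which belong to $f$ and $f'$.

Let $\omega_u$ and $\omega_v$ be the weights of $u\to p$ and $v\to q$ after all rotations except the one at $e$. They are continuous in $\tau$. They lie in $[0,1]$, because each is the face's own half plus a contribution in $[0,1/2]$ from the face on the other side. By Brouwer's theorem, there is a $\tau$ with
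$$\tau_e=\min\{1/2,\;1-\omega_u,\;1-\omega_v\}\quad\text{for all active }e.$$
Every edge is special for exactly one face, so all resulting weights lie in $[0,1]$. This defines $o_{i,\sigma}$.

Give every empty face an *$i$-credit*. A side face has credit 1 if its base is inner, and 0 otherwise. A fan or core face has credit 1 if it is labeled by its apex, and $1/2$ otherwise. A core face is *saturated* if $o_{i,\sigma}(f)=1$ in a sense in which its normalized label is not its pivot.

**Lemma 5.** *The saving of an inner base $e$ is at least the sum of the credits of its empty faces. This remains true if we raise the credit of a core face $f$ at $e$ to 1 in any of these situations:*

- *(R1) $e$ is flat and its other face is nonempty;*
- *(R2) the other face is an empty fan face;*
- *(R3) $f$ is saturated, provided that we do not raise both faces at a flat base.*

*Proof.* A labeled face has $o_{i,\sigma}(f)\ge1/2$ whenever its normalized label is not its pivot, because of its own half.

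If $e$ has an outer end, then its two faces have the inner end as pivot in different senses. In that sense a fan face has weight at least $1/2$ and a side face has weight 1. If $e$ is a link edge and its fan face is empty, then this face has weight 1 in both senses, so $\operatorname{sav}(e)=2$. If the only empty face at $e$ is a core face, then all claims follow from the first paragraph and the definition of saturation.

So let $f,f'$ be empty core faces. If $e$ is flat, then each sense contributes at least $1/2$, and saturation raises one contribution to 1.

Otherwise let $x_u$ be 0 if $f$ is labeled $u$, and 1 if not. Define $x_v$ likewise, and $x'_u,x'_v$ for $f'$. The sense in which $f$ has pivot $u$ contributes at least
$$\tfrac12\big(\max\{x_u,x'_v\}+\min\{x_v,x'_u\}\big).\tag{1}$$
Indeed, the first term comes from the faces' own halves. If the second term is nonzero, then a special edge has weight 1 or $\tau_e=1/2$. The other sense contributes at least
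$$\tfrac12\big(\max\{x_v,x'_u\}+\min\{x_u,x'_v\}\big).\tag{2}$$
These bounds sum to $\frac12(x_u+x_v)+\frac12(x'_u+x'_v)$, which is the sum of the credits.

Finally, let $f$ be saturated and labeled $v$. Then the first sense contributes 1, and (2) equals the credit of $f'$. If $f'$ is raised as well, then it is also labeled $v$, as $e$ is not flat. So it is saturated in the second sense, and $\operatorname{sav}(e)=2$. ∎

We need two ways to recognize saturated faces.

**Lemma 6.** *Let $C$ be a 4-cycle that has a vertex in its interior and no edge of color $i$. Every edge of $Q_i$ from the interior to $C$ is forced towards $C$. Moreover, let $f$ be a core face inside $C$ with an edge on $C$. Then the base of $f$ is not flat, and $f$ is saturated or labeled by its apex.*

*Proof.* If $C$ encloses $m$ vertices, then it encloses $2m$ edges of $Q_i$. The interior vertices use up all their weight, which proves the first claim.

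By 4-connectivity $C$ has no inner chord. So $f=uvp$ has a base $uv$ with $u$ inside and $v,p$ on $C$. As $u\to p$ is forced, $f$ is not labeled $u$, and it is saturated if it is labeled $v$. If the other face $uvq$ were labeled $u$, its halves would be $v\to q$ and $q\to u$. One of them would lead from $C$ to the interior, which is impossible. ∎

For the second way, let $w_0,w_1,\dots$ be consecutive neighbors of an inner vertex $y$, and let $h_t=yw_tw_{t+1}$. If $h_{l-1}$ is a core face with apex $y$, we call $h_l$ a *stop* in each of these cases:

- it has $y$ on its base, and it is labeled $y$ or its base is flat;
- it has apex $y$ and label $y$, and it is nonempty or $w_{l+1}\to y$ is forced;
- it is a fan face with apex $y$.

**Lemma 7.** *Let $h_m,\dots,h_{l-1}$ be core faces with apex $y$, where $h_m$ is labeled $w_m$ and the others are labeled $y$. If $h_l$ is a stop, then $h_m$ is saturated.*

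*Proof.* The vertices $w_m,\dots,w_l$ lie in one class of the bipartition. So in one sense $yw_{t+1}$ is special for $h_t$, for all $m\le t<l$. Work in this sense. Normalization does not change the labels of $h_m,\dots,h_{l-1}$.

If $h_l$ has $y$ on its base, then its pivot is $w_{l+1}$ and its normalized label is $y$. So in all three cases the base of $h_l$ is not active, and its half of $yw_l$ points to $y$. The half of $h_{l-1}$ on this edge also points to $y$. Hence $w_l\to y$ has weight 1 and the base of $h_{l-1}$ is not rotated. If $l-1>m$, then the half of $h_{l-1}$ on $yw_{l-1}$ therefore still points to $y$. Continuing downwards, we find that $w_{m+1}\to y$ has weight 1. ∎

By Lemma 5, it suffices to find labelings $z_1,z_2,z_3$ of types $1,2,3$ for which the credits of the empty faces, summed over the three colors, average at least 2. Side faces and fan faces have total credit 2. So does every core face that has the same label in all three labelings, since this label is its apex in exactly one color. However, the three types differ at $p_1,p_2,p_3$, so the labelings cannot agree everywhere.

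## 4 When the default orientation falls short

We obtain $z_1$ and $z_2$ from $z_3$ by shifting labels along two routes. Then we pay for the credit that is lost on the way.

**Segments.** Direct the link of $b$ from $p_1$ to $p_3$ and the link of $a$ from $p_2$ to $p_3$. Let $\beta\in\{a,b\}$. A *detour* of $\beta$ is a path $xwx'$, where $x$ and $x'$ are nonconsecutive vertices of the link, $x$ comes first, and $w$ is an inner vertex off the link. The 4-cycle $\beta xwx'$ encloses the link edges between $x$ and $x'$. Two detours that enclose a common link edge are nested or have the same middle vertex. So the outermost detours enclose disjoint sets of link edges.

The *segments* of $\beta$ are of two kinds, and each consists of *steps*. A step has a tail, a head, and a face.

- Every outermost detour $xwx'$ is a segment. Its steps are $x\to w$ and $w\to x'$. Their faces lie inside $\beta xwx'$ on the edges $xw$ and $wx'$.
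- Every link edge $xx'$ not enclosed by a detour gives a segment $xwx'$, where $xwx'$ is the core face at this edge. It has a single *link step* $x\to x'$, with this face.

**The neck.** Suppose that some edge joins the two links and avoids $p_3$. Let $r$ be the first vertex on the link of $a$ that has such an edge, and let $s$ be its first neighbor on the link of $b$. The 4-cycle $K=arsb$ encloses $p_3$ and is called the *neck*. Let $f_K$ be the face inside $K$ on the edge $rs$.

No detour of $a$ encloses $r$, since its middle vertex would be $s$, contrary to the choice of $r$. Similarly, no detour of $b$ encloses $s$. If there is a neck, we discard the segments of $a$ after $r$.

**Lemma 8.** *There is a labeling $z_3$ of type 3 that labels the face of every step by its head. If there is a neck, then in addition $f_K$ is the face of the step that leaves $s$, or $f_K$ is labeled $s$.*

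The proof is in Appendix B.

**Routes.** Route 1 consists of the steps of $b$. If there is no neck, route 2 consists of the steps of $a$. Otherwise, route 2 follows the steps of $a$ to $r$ and takes a step from $r$ to $z_3(f_K)$ with face $f_K$. This step is omitted if $z_3(f_K)=r$. The vertex $z_3(f_K)$ lies on route 1, and route 2 follows route 1 from there.

For $i\in\{1,2\}$, obtain $z_i$ from $z_3$ by relabeling each face of route $i$ by the tail of its step. As the route leads from $p_i$ to $p_3$, the result has type $i$.

Call $f_K$ and the faces of detour steps *guarded*. For each of them fix a *guard color* that is missing on its 4-cycle, using $K$ in the case of $f_K$. By Lemma 6, an empty guarded face has credit 1 in its guard color, whatever the labeling. So its total credit is at least 2.

Now consider an empty, unguarded face of a link step. Let $J\subseteq\{1,2\}$ be the set of routes that use it. It has a *loss* if its head is its apex in a color of $J$, and a *gain* if its tail is. Its total credit is 2, minus $1/2$ for a loss, plus $1/2$ for a gain. To prove Lemma 4, we find a separate surplus of $1/2$ for each loss.

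**Losses before $p_3$.** Let the step $w_0\to y$ with face $h_0=yw_0w_1$ have a loss in color $i$, where $y\ne p_3$. Continue around $y$ with neighbors $w_2,w_3,\dots$ and faces $h_t=yw_tw_{t+1}$. Let $h_T$ be the first face after $h_0$ that belongs to a route.

By the choice of $r$ and $s$, the face $h_T$ belongs to the step that leaves $y$, or $y\in\{r,s\}$ and $h_T=f_K$. In both cases $z_j(h_T)=y$ for all $j\in J$. The three labelings agree on $h_1,\dots,h_{T-1}$. In $z_3$, exactly two core faces at $y$ are not labeled $y$, and one of them belongs to the step that leaves $y$. So at most one of $h_1,\dots,h_{T-1}$ is not labeled $y$. We call it *exceptional*.

*Case 0: For some $j\in J$, the face $h_T$ is empty, has $j$-apex $y$, and does not have guard color $j$.* If $h_T$ is unguarded, we use its gain. If it is guarded, then it has credit 1 both in color $j$ and in its guard color, so its total credit is at least $5/2$. Only $f_K$ could be claimed twice, by $s$ in color 1 and by $r$ in color 2. But $ab$ has color 3, so one of these two colors is its guard color.

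If Case 0 does not apply, we have the following.

> (∗) Let $j\in J$ and $m<T$. If $h_m$ has $j$-apex $y$ and $j$-label $w_m$, and $h_{m+1},\dots,h_T$ have $j$-label $y$, then $h_m$ is saturated in color $j$.

Indeed, the first of these faces with $y$ on its base is a stop. If there is none, then $h_T$ is nonempty or has guard color $j$. So it is a stop, in the latter case by Lemma 6. Now apply Lemma 7.

*Case 1: Lemma 7 applies to $h_0$ in color $i$.* We raise the credit of $h_0$ by (R3).

In the remaining cases there is an exceptional face $h_m$, by (∗). The faces $h_0,\dots,h_{m-1}$ are empty and have $i$-apex $y$, and $h_m$ is not a stop in color $i$.

*Case 2: $h_m$ is labeled $w_{m+1}$.* Then $yw_{m+1}$ is flat in $z_i$. As $h_m$ is not a stop, it has $i$-apex $y$. Flip $yw_{m+1}$ in $z_i$.

The face $h_{m+1}$ could lose credit only if it is empty and has $i$-apex $y$. But then it is saturated by (∗), or it is $h_T$ and has guard color $i$. So it keeps its credit. If $h_m$ is empty, then its credit has risen to 1. Otherwise it has become a stop, and we raise the credit of $h_0$ by (R3).

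*Case 3: $h_m$ is labeled $w_m$.* Then $yw_m$ is flat in every $z_j$ with $j\notin J$, also if $m=1$.

Suppose that $h_m$ is empty, and let $j$ be the color in which it has apex $y$. If $j\in J$, we raise its credit by (∗) and (R3). If $j\notin J$, then $h_{m-1}$ has $j$-apex $w_m$, and flipping $yw_m$ in $z_j$ raises the credits of both faces.

Suppose that $h_m$ is nonempty, and let $j\ne i$ be the color of $yw_m$. If $j\notin J$, we raise the $j$-credit of $h_{m-1}$ by (R1). Otherwise $J=\{i,j\}$ and $h_{m-1}$ has 3-apex $w_m$. Flipping $yw_m$ in $z_3$ raises its credit.

**The payments do not interfere.** The face $h_0$ of one head may be the face $h_T$ of the previous head. The previous head uses it only in colors of its own set $J$, and these sets never shrink along a link. It relabels the face only in Case 2, and if the face has a loss, then not in the color of this loss. The later head uses the face only in the color of the loss and in colors outside its set $J$. Similarly, $s$ uses $f_K$ only in color 1, and $r$ uses it only in color 2.

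The faces $h_1,\dots,h_{T-1}$ of different heads are distinct, with one exception. The face $rsv$ outside the neck may be $h_{T-1}$ for both $r$ and $s$. If it is not labeled $v$, then $s$ uses it only in color 1 and $r$ only in color 2. If it is labeled $v$, then each of them uses it only in Case 3, and in a single color. For an empty face these are the colors with apex $s$ and $r$. For a nonempty face they are the colors of $sv$ and $rv$. In both cases the two colors differ.

**A loss at $p_3$.** We treat this last. Let the step $x\to p_3$ on the link of $\beta$ have face $h_0=p_3xw$ and a loss in color $i$. Let $\beta'$ be the other vertex of $\{a,b\}$. All other core faces at $p_3$ have $i$-label $p_3$, and they are followed by a fan face of $\beta'$. So Lemma 7 saturates $h_0$, unless the edge $\beta'p_3$ has color $i$.

In that case $\beta p_3$ does not have color $i$, so the fan face $\varphi=\beta xp_3$ has base $\beta x$. Its half on $xp_3$ points to $p_3$. There are three possibilities.

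- If $\varphi$ is empty, we raise the credit of $h_0$ by (R2), in the color of $xp_3$.
- If $\varphi$ is nonempty and $xw$ is flat in $z_i$, consider the sense in which $h_0$ has pivot $x$. After normalization both halves of $xp_3$ point to $p_3$, and neither is rotated. So $h_0$ is saturated.
- Otherwise, relabel $h_0$ by $p_3$ in $z_i$ and reverse the half of $\varphi$ on $xp_3$. This exchanges the directions of the two halves of this edge, and $h_0$ gets credit 1. The halves still form an $i$-orientation, and only a nonempty fan face deviates from the rule. So Lemmas 5–7 remain valid. The payment at $x$ is unaffected: in color $i$ it can depend on the label of $h_0$ only through $xw$ being flat.

**The proviso in (R3).** Guarded faces have no flat base in their guard color, by Lemma 6. Every other face that we raised by (R3) in a color $i$ has as its apex the head of a link step on route $i$. Suppose that two such faces, with apexes $y$ and $y'$, share their base $uv$.

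Let $y$ and $y'$ be on the same link. If they were consecutive, then $yy'$ would lie in three triangles, which contradicts 4-connectivity. So they are nonconsecutive, and one of $u,v$ is the middle of a detour between them. This detour encloses the link edge that enters the later of the two, a contradiction.

If they are on different links, then one face is outside the neck and the other is inside. So $uv=rs$, and $s$ has a neighbor before $r$ on the link of $a$, again a contradiction.

Thus every loss is paid for, and the total credit is at least twice the number of empty faces. This proves Lemma 4 and Theorem 1. ∎

## 5 Conclusions

In the worst case a planar graph needs $n/3-O(1)$ biarcs, whether or not they must be monotone. For $n\equiv2\pmod3$, the upper and lower bounds differ by one. Our proof does not remove this last difference, and it does not compare monotone and general diagrams of an individual graph.

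Does the bound also hold when all biarcs must be down-up? Biarcs of a single kind are what the universal point sets of Everett et al. [6] rely on. It would also be interesting to avoid the Four Color Theorem and to turn the proof into a fast algorithm.

## A Proof of Lemma 3

By mirroring we may assume that $\sigma=+$. In each bounded face of $Q$, draw a *connector* between the tails of its two special edges. Every edge that leaves a given vertex is special for the face on the same side. So each inner vertex gets two connectors, in different angles.

Write the outer cycle as $zuvy$, where the special edges $uz$ and $vy$ have tails $u$ and $v$, and $u$ is black. The connectors form a path $P$ between $u$ and $v$, and possibly some cycles. Color the regions into which they cut the interior of $zuvy$ alternately *upper* and *lower*, so that the region at $uv$ is upper.

Now forget the given orientation. Direct upper edges from black to white and lower edges from white to black. Direct each connector so that the upper region is on its left. Call the resulting plane digraph $D$, and call an angle *mixed* if it has one incoming and one outgoing edge.

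At an inner vertex, the two connectors separate the incoming from the outgoing edges of $Q$. So there are exactly two mixed angles at this vertex. Next, a bounded face of $D$ of length $\ell$ has $\ell-2$ mixed angles:

- If a connector joins opposite corners, then one of the other two corners is a source of the quadrangle and the other is a sink. So both triangles are acyclic.
- Otherwise the connector runs along a nonspecial edge. Traversed from black to white, this edge has the connector on its right. So the two have the same direction. The three other edges lie in the other region, and with the connector they form a directed path of length three plus a shortcut.

Suppose that $D$ has a directed cycle of length $\ell$ that encloses $m$ vertices. By Euler's formula, the faces inside have $2m+\ell-2$ mixed angles in total. But the enclosed vertices provide $2m$, and each vertex of the cycle provides at least one. So $D$ is acyclic.

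It follows that $P$ contains all connectors and all inner vertices, and that it is directed from $u$ to $v$. The vertex $z$ is a source and $y$ is a sink. Extend $P$ through the outer face so that it starts at $z$ and ends at $y$, and use it as the spine. Every edge of $Q$ stays on one side of the spine and points forward.

A base must cross the connector of its quadrangle only if this connector joins the two apexes, that is, if neither face is good. In that case the base leads from the source of the quadrangle to its sink. So its single crossing lies between its endpoints. Straightening the spine gives the required diagram. ∎

## B Proof of Lemma 8

**Counting.** Let $R$ be a connected set of inner vertices of a plane triangulation. Suppose that it spans $m$ edges, and let $N_j(R)$ count the faces with exactly $j$ vertices in $R$. The degrees in $R$ sum to $N_1+2N_2+3N_3$, and $2m=N_2+3N_3$. With Euler's formula we get
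$$\sum_{v\in R}(\deg v-4)-N_3(R)=N_1(R)-4\big(|R|-m+N_3(R)\big)\ge N_1(R)-4.\tag{3}$$
Equality holds if $R$ is the whole interior of a cycle without inner chords. Among the edges opposite to $R$ in the faces counted by $N_1(R)$, there is a closed walk $W(R)$ that surrounds $R$.

We use Hall's theorem in the following form. The faces spanned by a vertex set $U$ can be labeled so that each $v\in U$ is used $d(v)$ times, provided that the totals agree and $N_3(R)\le\sum_{v\in R}d(v)$ for all connected $R\subseteq U$.

**Opening a segment.** To *open* a segment $xwx'$ of $\beta$, delete everything inside $\beta xwx'$ and add the edge $\beta w$. We first label the core faces that disappear.

Faces of steps get their heads. In a detour, any other core face with a vertex on the cycle gets that vertex. The faces spanned by the interior vertices can be labeled with $d(v)=\deg v-4$ by (3), since every surrounding walk has length at least four.

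Write the number of faces that $v$ still has to label as $\deg v-4+\varepsilon(v)$, using current degrees. Initially $\varepsilon(p_3)=1$ and $\varepsilon$ is zero elsewhere. Comparing deleted edges with assigned labels shows that opening the segment adds 1 to $\varepsilon(x)$, subtracts 1 from $\varepsilon(w)$, and leaves $\varepsilon(x')$ unchanged.

**The remaining instances.** If there is no neck, let $H$ arise by opening all segments. If there is a neck, we split the problem in two.

For the inside, take $K$ with its interior and add an outer vertex $c'$ adjacent to $a,r,s,b$. This is a 4-connected triangulation in which $s$ and $r$ play the roles of $p_1$ and $p_2$. Its segments of $b$ are the original ones from $s$ on. Open them to obtain $H'$. In a labeling of type 3, each of $r$ and $s$ labels all but one of its core faces inside $K$. For $s$, the exception is the face of the step that leaves it. This gives the claim about $f_K$.

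For the outside, open the segments before $r$ and $s$, delete the interior of $K$, and add the edge $as$, to obtain $H$. By the counts just stated, the last operation adds 1 to $\varepsilon(r)$ and leaves $\varepsilon(s)$ unchanged.

It remains to label the core faces of $H$ and $H'$. Put $A=\{a,b\}$ for $H$ and $A=\{b\}$ for $H'$. List the neighbors of $A$ in their order around $A$, from $c$ to $c$ in $H$, and from $c'$ to $a$ in $H'$. The first and last entries and the middle vertices of segments get the sign $-1$. The ends of segments get the sign $+1$.

In $H$, the two links meet in a vertex $p$, which is $p_3$ or $s$. If $p=s$, we list it twice: with sign $+1$ on the link of $b$, and with sign $-1$ on the link of $a$. Then the signs alternate, and $\varepsilon(v)$ is the sum of the signs of the entries equal to $v$. In particular, $\varepsilon$ sums to 1 over the inner vertices, so the totals agree by (3). It suffices to show
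$$N_1(R)+\varepsilon(R)\ge4\tag{4}$$
for every connected set $R$ of inner vertices.

**Proof of (4).** If $R$ contains no entry, then $W(R)$ avoids $A$. It has length at least four by 4-connectivity, and (4) follows.

Otherwise, call two consecutive entries a *change* if exactly one of them is in $R$. Every change spans, with a vertex of $A$, a face counted by $N_1(R)$. As the signs alternate, $\varepsilon(R)$ is $-1/2$ times the sum, over all changes, of the sign of the entry outside $R$. So each change contributes at least $1/2$ to the left side of (4).

Let $u$ be the entry just before the first entry in $R$, and $u'$ the entry just after the last. Let $\eta\in\{-1,0,1\}$ be the average of their signs. The first and last changes contribute $2-\eta$ together. The part of $W(R)$ that joins $u$ to $u'$ and avoids $A$ contributes its length $\ell$.

Suppose first that $u$ and $u'$ belong to the same link, counting the first and last entries with their links. They are nonconsecutive entries, and we need $\ell\ge2+\eta$. We use that the detours are outermost, that the block has no separating triangle, and, for the entry $s$ on the link of $a$, the choice of $r$.

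- The entries of one link are distinct, so $\ell\ge1$.
- A negative entry is adjacent to no positive entry of its link except its neighbors in the list. So $\ell\ge2$ if $\eta=0$.
- After opening, two positive entries of a link are nonadjacent. They have a common neighbor outside $A$ only if they are the ends of one segment. This neighbor is then its middle vertex, which is in $R$. So $\ell\ge3$ if $\eta=1$.

Finally, suppose that $u$ comes before $p$ and $u'$ after it. If $p\in R$, then the face $abp$ contributes another 1. If $p\notin R$, then two further changes do. So we need only $\ell\ge1+\eta$. By the choice of $r$ and $s$, or by the absence of a neck, no positive entry before $p$ is equal or adjacent to a positive entry after $p$. For the same reason, no positive entry on one side of $p$ is a middle vertex on the other side. This gives $\ell\ge2$ for $\eta=1$ and $\ell\ge1$ for $\eta=0$, and proves (4). ∎
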